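\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\large\bf Weak and strong uniqueness for the lookdown construction\\
of the spatial $\Lambda$-Fleming-Viot process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Etheridge and Kurtz represented the spatial $\Lambda$-Fleming-Viot process by a
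countable system of stochastic equations in which a particle may jump infinitely
often in finite time, and left uniqueness open in dimension $d\geq2$. We prove
that the system has a solution, unique in distribution, in every dimension and
from every initial configuration, under the necessary condition that the jump
intensity of one particle be a L\'evy measure. When $d\geq2$, the same condition
makes the measure-valued martingale problem well posed, and the particles
represent its solution and its genealogy. When $d=1$, this holds whenever the
generator is finite.

Strong uniqueness, on the other hand, is false in general. For $\alpha$-stable
lineages it holds if and only if $\alpha\leq\alpha_d$, where $\alpha_1=1$ and,
for $d\geq2$, $\alpha_d\in(0,1)$ is the root of an explicit equation. For
$\alpha>\alpha_d$ there is no strong solution.

\vspace{.1in}
\noindent{\bf MSC 2020 Subject Classification:} Primary: 60J25, 60H20, 92D10.
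Secondary: 60G51, 60G55, 60G57, 60J76.
\end{abstract}

\section{Introduction}

\subsection{Background}

The spatial $\Lambda$-Fleming-Viot process \cite{Eth08,BEV10} models the genetic
composition of a population spread uniformly over $\R^d$. Reproduction takes
place in events. An event has a centre $y$, a radius $w$ and an impact $\zeta$,
and it replaces a fraction $\zeta$ of the population in the corresponding ball
by the offspring of one parent from that ball. Events fall according to a
Poisson process with intensity $dt\,dy\,\nu(d\zeta,dw)$. The construction of the
process in \cite{BEV10}, and the lookdown representation of V\'eber and
Wakolbinger \cite{VW15}, require
\begin{equation}\label{finite}
\int\zeta w^d\,\nu(d\zeta,dw)<\infty,
\end{equation}
so that an ancestral lineage is a compound Poisson process. It was already
observed in \cite{BEV10} that this is more than a single lineage needs. That
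lineage is a well defined L\'evy process as soon as
\begin{equation}\label{levy}
\int\zeta w^d(1\wedge w^2)\,\nu(d\zeta,dw)<\infty .
\end{equation}
Models in the gap between the two conditions arise naturally. For constant
impact and radii with intensity $w^{-d-1-\alpha}dw$, $1<\alpha<2$, Berestycki,
Etheridge and V\'eber \cite{BEV13} obtain a two-type process as a large scale
limit, and describe it through a dual system of coalescing stable processes.

Etheridge and Kurtz \cite[\S4.1]{EK19} give a lookdown construction, in the
spirit of \cite{DK96}, that goes beyond (\ref{finite}). Each particle has a
fixed level and solves a stochastic equation. The equations share the events,
but each particle has its own marks, which decide whether it takes part in an
event and where it lands. They prove weak existence under (\ref{levy}) if
$d\geq2$, and under the further assumption $\int_{w\leq1}\zeta w^2d\nu<\infty$
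if $d=1$. They prove uniqueness only under (\ref{finite})
\cite[Lemma 4.3]{EK19}, and note that strong uniqueness for one particle would
give it in general. Zheng and Xiong \cite{ZX17} established strong uniqueness
for $d=1$ under the assumptions of \cite{EK19}. We know of no earlier result for
$d\geq2$, which includes the case of most interest in biology.

We settle both the weak and the strong form of the question.
\begin{itemize}
\item Under (\ref{levy}) alone, the system has a solution which is unique in
distribution, for all $d\geq1$ and all initial locations, coincident ones
included (Theorem \ref{weak}). The condition is necessary.
\item Under (\ref{levy}) and $\int_{w\leq1}\zeta^2w^{2d}d\nu<\infty$, the
martingale problem for the measure-valued process is well posed, and the
lookdown construction represents its solution (Theorems \ref{mp} and
\ref{lookdown}). The second condition is automatic if $d\geq2$. If $d=1$, the
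two conditions are weaker than those of \cite{EK19}, and the generator is
infinite without the second.
\item For $\alpha$-stable lineages we find exactly when strong uniqueness holds
(Theorem \ref{strong}). In every dimension $d\geq2$ it fails for some models
allowed in \cite{EK19}, and even for some with paths of finite variation.
\end{itemize}
In particular, the first result cannot be obtained by way of strong uniqueness.
We do not consider the second construction of \cite{EK19}, in which the levels
move.

\subsection{Approach}

To prove weak uniqueness, we condition on the events and on all but one of the
particles, and compare two candidates for the conditional law of the remaining
particle. The mean square difference of their Fourier transforms solves a closed
linear equation. Since different particles have independent marks, the gain term
in this equation is essentially at most half the loss term, and a maximum
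principle shows that the difference vanishes.

This point of view comes from the work of Le Jan and Raimond \cite{LR02,LR04} on
Brownian flows, where a flow of kernels can be determined by the noise although
the trajectories are not. Closed equations for the energy spectrum are familiar
from the Kraichnan model; see, for example, \cite{CM23,LT26}. Our use of
conditionally independent copies follows Yamada and Watanabe; see \cite{Kur14}.

For the measure-valued process we use the usual moment duality. The difficulty
is that the dual has unbounded coalescence rates and its semigroup is not known
to preserve smooth functions. We replace the semigroup by smooth subsolutions,
found by a convex duality argument of the kind used in stochastic control
\cite{FV89}.

Strong uniqueness is decided by the difference of two solutions, which is a
self-similar process. The threshold is the one suggested by Cram\'er's condition
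for such a process to leave the origin continuously \cite{Riv05}, although we
give a direct proof. As in \cite{BBC04}, distinct solutions are produced by a
vanishing perturbation.

\subsection{Structure of paper}

Notation is fixed in \S\ref{notation}. Weak uniqueness for the locations is
proved in \S\ref{locations}. Types and genealogies are added in \S\ref{slfv},
and \S\ref{sectstrong} deals with strong solutions. The Appendix states the
general results that we quote and proves an approximation lemma.

\section{Notation}\label{notation}

Write $D_{y,w}$ for the closed ball in $\R^d$ with centre $y$ and radius $w$,
$|C|$ for the Lebesgue measure of $C$, and $\omega_d=|D_{0,1}|$. Let $\nu$ be a
$\sigma$-finite measure on $(0,1]\times(0,\infty)$; in \cite{EK19} it is written
$\nu^1(w,d\zeta)\nu^2(dw)$. {\em We assume (\ref{levy}) throughout.} Then
\[\gamma_\delta=\int_{w>\delta}\zeta\omega_dw^d\,d\nu<\infty,\qquad\delta>0.\]

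To an event $(y,\zeta,w)$ we attach independent marks $\theta_i,v_i$, $i\geq1$,
where $\theta_i$ is Bernoulli with parameter $\zeta$ and $v_i$ is uniform on
$D_{0,1}$. We write $z$ for a marked event, and $\mu(dz)$ for the measure under
which the event has distribution $dy\,\nu(d\zeta,dw)$ and the marks are as
described. Let $\xi$ be a Poisson random measure with mean measure
$ds\,\mu(dz)$. Deleting all the marks gives $\xi_0$, and deleting all but
$(\theta_i,v_i)$ gives $\xi_i$. We call $\xi$ {\em $\{\F_t\}$-Poisson} if it is
adapted and, for each $t$, its restriction to times after $t$ is independent of
$\F_t$.

Set $H_i(x,z)=\one_{D_{y,w}}(x)\theta_i(y+wv_i-x)$. The system of
\cite[\S4.1.2]{EK19} is
\begin{equation}\label{sde}
X_i(t)=X_i(0)+\lim_{\eps\to0}\int_{[0,t]\times\{w>\eps\}}H_i(X_i(s-),z)\,\xi(ds,dz),
\end{equation}
the limit being in probability, locally uniformly in $t$. A {\em solution}
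consists of a filtered probability space, an $\{\F_t\}$-Poisson $\xi$, and
adapted c\`adl\`ag processes $X_i$ satisfying (\ref{sde}). Particle $i$ {\em
takes part} in an event at time $s$ if $X_i(s-)\in D_{y,w}$ and $\theta_i=1$.
For fixed $(\zeta,w)$, the integral of $H_i$ over $y$ and the marks is zero, and
that of $|H_i|^2$ is at most $4\omega_d\zeta w^{d+2}$. So (\ref{sde}) is the
usual It\^o equation in which the events with $w\leq1$ are compensated.

For $x\in\R^{nd}$, let $H(x,z)=(H_i(x_i,z))_{i\leq n}$. The generator of $n$
particles is
\[Af=\lim_{\eps\to0}A^\eps f,\qquad
A^\eps f(x)=\int_{w>\eps}\big(f(x+H(x,z))-f(x)\big)\mu(dz).\]
Taylor's formula gives, in the supremum norm,
\begin{equation}\label{Abound}
\|Af-A^\eps f\|\leq C\|\partial^2f\|\int_{w\leq\eps}\zeta w^{d+2}d\nu,\qquad
\|Af\|\leq C\int\zeta w^d\big(\|f\|\wedge w^2\|\partial^2f\|\big)d\nu .
\end{equation}
Let $f\in C_c^\infty(\R^{nd})$. For fixed $x$, almost no ball has one of the
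$x_i$ on its boundary, so $A^\eps f$ is continuous by dominated convergence. It
vanishes at infinity, since the rate of jumps longer than $R$ tends to zero as
$R\to\infty$. Hence $Af\in C_0(\R^{nd})$.

Averaged over the marks, the effect of an event on a particle is a symmetric
kernel: with probability $\zeta$, a point of the ball is resampled uniformly
from the ball. Thus $A^\eps$ is a bounded jump generator which is symmetric with
respect to Lebesgue measure. Since $Af-A^\eps f$ is supported in a fixed compact
set for $\eps\leq1$, it follows that $Af\in L^1$ and $\int Af\,dx=0$.

\section{Stochastic equations for locations}\label{locations}

\subsection{A single particle}

\begin{lemma}\label{single}
For each $x\in\R^d$, equation (\ref{sde}) for one particle has a solution with
$X_1(0)=x$, and the joint distribution of $(\xi_1,X_1)$ is unique.
\end{lemma}

\begin{proof}
Given a solution, obtain $\xi'$ from $\xi_1$ by replacing the centre $y$ of the
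event at time $s$ by $y-X_1(s-)$. This predictable translation preserves the
compensator, so $\xi'$ is Poisson with the same mean measure, by Theorem
\ref{tools}(a). Now
\[X_1(t)=x+\lim_{\eps\to0}\int_{[0,t]\times\{w>\eps\}}H_1(0,z)\,\xi'(ds,dz),\]
so $X_1$, and with it $\xi_1$, is a function of $\xi'$. For existence, start
from $\xi'$, define the L\'evy process $X_1$ by this formula, and translate the
centres back.
\end{proof}

With $\beta(k)=E[e^{ik\cdot v_1}]$, which is real, the characteristic exponent
of $X_1$ is
\[\psi(k)=\int\zeta\omega_dw^d\big(1-\beta(wk)^2\big)\,d\nu .\]
The same translation shows that (\ref{levy}) is necessary. If it fails, then
either the particle makes infinitely many long jumps in finite time, or the
characteristic functions of the integrals in (\ref{sde}) tend to zero at every
$k\neq0$.

Let $K_x(\xi_1,\cdot)$ be the conditional distribution of the path $X_1$ given
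$\xi_1$. By translation we may take it to be measurable in $x$. Since the noise
after time $t$ is independent of $\F_t$, the restriction of $K_x(\xi_1,\cdot)$
to $[0,t]$ is almost surely a function of the noise up to time $t$. This allows
us to {\em add a particle} to any filtered space on which $\xi$ is Poisson. If
$x$ is $\F_0$-measurable and, given $\F_\infty$, we sample $X'$ from
$K_x(\xi_i,\cdot)$, then $\xi$ is still Poisson for
$\F_t\vee\sigma(X'(s):s\leq t)$, and $X'$ solves the $i$th equation of
(\ref{sde}).

\subsection{Two particles}

\begin{lemma}\label{fourier}
Fix $\delta>0$. Suppose that the events carry two marks $(\theta,v)$ and
$(\theta',v')$, which are equal if $w>\delta$ and independent, given the event,
if $w\leq\delta$. Suppose that the marked events are $\{\HH_t\}$-Poisson, and
that $X$ and $X'$ are adapted solutions of (\ref{sde}) with these respective
marks. Then, for any bounded $\HH_s$-measurable $W$, the function
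$b_t(k)=E[We^{ik\cdot(X(t)-X'(t))}]$ satisfies
\begin{equation}\label{spectrum}
b_t(k)=b_s(k)+\int_s^t\Big(-2\psi(k)b_r(k)+\int b_r(p)\,c(k,dp)\Big)dr,\qquad t\geq s,
\end{equation}
where $c$ is a nonnegative kernel, depending only on $\nu$ and $\delta$, with
\begin{equation}\label{mass}
c(k,\R^d)\leq\psi(k)+\gamma_\delta .
\end{equation}
The only bounded measurable solution of (\ref{spectrum}) with $b_s=0$ is zero.
\end{lemma}

\begin{proof}
An event changes $e^{ik\cdot x}$ by $e^{ik\cdot y}q(x-y)$, where
\[q(x)=\theta\one_{D_{0,w}}(x)\big(e^{iwk\cdot v}-e^{ik\cdot x}\big).\]
Define $q'$ in the same way from the second mark. The change in
$e^{ik\cdot(x-x')}$ is the sum of two terms that are linear in these increments,
which contribute $-2\psi(k)e^{ik\cdot(x-x')}$ to the generator, and the cross
term $q(x-y)\overline{q'(x'-y)}$. If $w>\delta$, then $q'=q$. If $w\leq\delta$,
averaging over the marks replaces both $q$ and $q'$ by $Eq$. By Plancherel's
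formula,
\[\int q(x-y)\overline{q(x'-y)}\,dy=(2\pi)^{-d}\int|\widehat q(p)|^2e^{ip\cdot(x-x')}dp,\]
and likewise for $Eq$. It\^o's formula therefore gives (\ref{spectrum}) with
\[c(k,dp)=(2\pi)^{-d}\Big(\int_{w\leq\delta}|E\widehat q(p)|^2d\nu
+\int_{w>\delta}E|\widehat q(p)|^2d\nu\Big)dp .\]
The bound (\ref{mass}) follows from
\[\|Eq\|_2^2=\zeta^2\omega_dw^d(1-\beta(wk)^2),\qquad
E\|q\|_2^2=2\zeta\omega_dw^d(1-\beta(wk)^2).\]

Now let $b$ be a bounded solution with $b_s=0$, take $\lambda>2\gamma_\delta$,
and set $\widetilde b(k)=\int_s^\infty e^{-\lambda t}b_t(k)dt$. Then
$(\lambda+2\psi(k))\widetilde b(k)=\int\widetilde b(p)c(k,dp)$, and
(\ref{mass}) gives $\|\widetilde b\|\leq\frac12\|\widetilde b\|$. So the Laplace
transform of the continuous function $t\mapsto b_t(k)$ vanishes for all large
$\lambda$, and $b=0$.
\end{proof}

\subsection{The full system}

\begin{theorem}\label{weak}
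Let $d\geq1$ and assume (\ref{levy}). For any finite or countable family of
initial locations, (\ref{sde}) has a solution. For every solution, conditionally
on $\F_0$ and $\xi$, the paths $X_i$ are independent with distributions
$K_{X_i(0)}(\xi_i,\cdot)$. In particular, the joint distribution of $\xi$ and
$\{X_i\}$ is determined by that of $\{X_i(0)\}$, and the particles are
conditionally independent given $\F_0$ and the events $\xi_0$.
\end{theorem}

\begin{proof}
Existence follows by adding the particles one at a time. We prove the second
assertion by induction on the number $n$ of particles, the case $n=0$ being
empty. Let $(X_1,\ldots,X_n)$ be a solution. Add a particle $X_n'$ sampled from
$K_{X_n(0)}(\xi_n,\cdot)$, and keep the notation $\{\F_t\}$ for the enlarged
filtration. Fix $\delta>0$, and call the $n$th marks of the events with
$w\leq\delta$ {\em hidden}. Let $\G_t$ be generated by $\F_0$ and by the history
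up to time $t$ of $X_1,\ldots,X_{n-1}$ and of $\xi$ without its hidden marks.
Write $\G=\G_\infty$. We claim that
\begin{equation}\label{claim}
X_n\mbox{ and }X_n'\mbox{ have the same conditional distribution given }\G .
\end{equation}
As $\delta\downarrow0$, $\G$ increases to
$\F_0\vee\sigma(\xi,X_1,\ldots,X_{n-1})$. By martingale convergence,
(\ref{claim}) then shows that the conditional distribution of $X_n$ given this
$\sigma$-algebra is $K_{X_n(0)}(\xi_n,\cdot)$, which completes the induction.

To prove the claim, apply the induction hypothesis to the system restarted at
time $t$. Given $\F_t$, the joint distribution of $\xi,X_1,\ldots,X_{n-1}$ after
time $t$ depends only on $X_1(t),\ldots,X_{n-1}(t)$. Moreover, the kernels
$K(\xi_i,\cdot)$, $i<n$, that describe it do not involve the $n$th marks.
Consequently:
\begin{itemize}
\item[(i)] $\F_t$ and $\G$ are conditionally independent given $\G_t$;
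\item[(ii)] given $\F_t\vee\G$, the hidden marks after time $t$ are independent
and have their prescribed distributions.
\end{itemize}

Choose $U$ and $U'$ from $\{X_n,X_n'\}$, possibly equal. On an extension of
$(\Omega,\G,P)$, sample two pairs, each consisting of a path and a set of hidden
marks, independently given $\G$. The first has the conditional distribution of
$U$ and the hidden marks given $\G$, and the second has that of $U'$ and the
hidden marks. Call the paths $X$ and $X'$, and let $\HH_t$ be generated by
$\G_t$ and the histories of the two pairs up to time $t$.

By (i), the conditional distribution of each history given $\G$ is
$\G_t$-measurable. The same is then true of their product, so $\HH_t$ and $\G$
are conditionally independent given $\G_t$. The events after time $t$, with
their visible marks, are $\G$-measurable and independent of $\G_t$, and are
therefore independent of $\HH_t$. By (ii), given $\HH_t\vee\G$, the two sets of
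hidden marks after time $t$ are independent with the prescribed distributions.
Hence $X$ and $X'$ satisfy the assumptions of Lemma \ref{fourier}.

Suppose we know that $X_n$ and $X_n'$, observed at times
$0=t_0<\cdots<t_m=s$, have the same conditional distribution given $\G$. This is
true for $m=0$. Let $F$ be a bounded function of the path at these times, and
for $t\geq s$ define
\[u^U_t(k)=E\big[F(U)e^{ik\cdot U(t)}\,\big|\,\G\big],\qquad
a_t(k)=E\big[|u_t^{X_n}(k)-u_t^{X_n'}(k)|^2\big].\]
With $X$ and $X'$ as above,
\[E\big[u_t^U(k)\overline{u_t^{U'}(k)}\big]
=E\big[F(X)\overline{F(X')}e^{ik\cdot(X(t)-X'(t))}\big].\]
So each of the four terms in the expansion of $a$ solves (\ref{spectrum}), and
hence so does $a$. It is bounded and $a_s=0$, so $a=0$ by Lemma \ref{fourier}.
The conditional distributions therefore agree at the times $t_0,\ldots,t_m,t$.
Induction on $m$ proves (\ref{claim}).
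\end{proof}

Write $P_x$ for the distribution of $n$ particles started from $x\in\R^{nd}$,
and $P_t$ for the corresponding semigroup.

\begin{corollary}\label{npoint}
The martingale problem for $A$ on $C_c^\infty(\R^{nd})$ is well posed, and the
jump processes with generators $A^\eps$ converge in distribution to its
solution. The semigroup $P_t$ is symmetric with respect to Lebesgue measure, and
so preserves it.
\end{corollary}

\begin{proof}
By Theorem \ref{tools}(b), every solution of the martingale problem is a weak
solution of (\ref{sde}). This gives the first assertion. Each coordinate of the
process with generator $A^\eps$ is a symmetric L\'evy process whose L\'evy
measure is dominated by that of $X_1$, so compact containment holds. Convergence
follows from (\ref{Abound}) and Theorem \ref{tools}(c), and symmetry passes to
the limit.
\end{proof}

\section{Spatial $\Lambda$-Fleming-Viot process}\label{slfv}

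In this section we also assume the following, which is a consequence of
(\ref{levy}) if $d\geq2$.

\begin{condition}\label{pair}
$\int_{w\leq1}\zeta^2w^{2d}\,\nu(d\zeta,dw)<\infty$.
\end{condition}

\subsection{The generator}

Let $\K$ be a compact metric space of types, and let $\M$ be the space of
measures $\Xi(dx,d\kappa)=dx\,\rho(x,d\kappa)$ on $\R^d\times\K$ for which
$\rho$ is a probability kernel. It is compact in the vague topology
\cite{VW15}. We choose $\rho$ to be measurable in $(\Xi,x)$, and write
$\rho(x,g)=\int g(\kappa)\rho(x,d\kappa)$. With $D=D_{y,w}$, an event whose
parent has type $\kappa$ transforms $\Xi$ into
$\Xi'=(1-\zeta\one_D)\Xi+\zeta\one_D(x)dx\,\delta_\kappa$. Define
\[{\mathbb A}^\eps F(\Xi)=\int_{w>\eps}\int_{\R^d}\frac1{|D|}\int_{D\times\K}
\big(F(\Xi')-F(\Xi)\big)\,\Xi(dx,d\kappa)\,dy\,d\nu .\]
As in \cite{EK19}, the domain is spanned by the functions
$F(\Xi)=e^{-\la h,\Xi\ra}$, where $h\geq0$ is continuous, has compact support,
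and has two continuous derivatives in $x$.

Put $\Delta=\la h,\Xi'-\Xi\ra$. Then $|\Delta|\leq C\zeta(w^d\wedge1)$, and
$\Delta=0$ unless $D$ meets the support of $h$. Letting the one-particle
generator act on the variable $x$,
\begin{equation}\label{mvgen}
{\mathbb A}^\eps F(\Xi)=F(\Xi)\Big(-\la A^\eps h,\Xi\ra+\int_{w>\eps}\int_{\R^d}
\frac1{|D|}\int_{D\times\K}(e^{-\Delta}-1+\Delta)\,d\Xi\,dy\,d\nu\Big).
\end{equation}
Under Condition \ref{pair}, ${\mathbb A}^\eps F$ therefore converges uniformly
on $\M$. The limit ${\mathbb A}F$ is the generator called
$\alpha A^\infty_{dr,2}$ in \cite{EK19}. It is continuous, since each
${\mathbb A}^\eps F$ is continuous by dominated convergence. If Condition
\ref{pair} fails, (\ref{mvgen}) diverges: take $\rho$ independent of $x$ and
$h=f(x)g(\kappa)$, where $f\neq0$ and $g$ has positive variance under $\rho$.

\subsection{Coalescing lineages}

Consider $n$ particles, and call an event {\em multiple} if at least two of them
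take part. For $S\subset\{1,\ldots,n\}$ with at least two elements, let
\[N_Sf(x)=\int\one_{\{\mbox{\scriptsize exactly the particles in $S$ take part}\}}
f(x+H(x,z))\,\mu(dz).\]
Each $N_S$ is a symmetric kernel, and
\[\sum_SN_S1(x)\leq V(x)\equiv\sum_{i<j}r(x_i-x_j),\qquad
r(x)=\int\zeta^2|D_{0,w}\cap D_{x,w}|\,d\nu .\]
The part of $r$ that comes from $w>1$ is bounded by $\gamma_1$. The remaining
part $r_1$ is integrable, by Condition \ref{pair}. Let $Q$ be a unit cube and
consider two particles. Splitting according to the integer translate of $Q$ that
contains $X_1(t)$, translating, and using Corollary \ref{npoint}, we find
\[\int_{Q\times\R^d}E_x[r_1(X_1(t)-X_2(t))]dx
=\int_{\R^{2d}}E_x[\one_Q(X_1(t))r_1(X_1(t)-X_2(t))]dx=\int r_1\,dx .\]
It follows that
\begin{equation}\label{Vbound}
\sup_t\int\varphi\,P_tV\,dx<\infty,\qquad0\leq\varphi\in C_c(\R^{nd}).
\end{equation}
So, for almost every $x$, there are $P_x$-almost surely only finitely many
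multiple events in each bounded time interval. Let $\tau_k$ be their times and
$S_k$ the sets of particles that take part. If $B\subset[0,\infty)\times\R^{nd}$
is Lebesgue null, with sections $B_s$, then by symmetry
\begin{equation}\label{null}
\int P_x\{(\tau_1,X(\tau_1))\in B\}dx\leq\sum_S\int\!\!\int P_sN_S\one_{B_s}\,dx\,ds
=\sum_S\int\!\!\int\one_{B_s}N_S1\,dx\,ds=0 .
\end{equation}

We can now define, for almost every $x$, a system of {\em coalescing lineages}.
The lineages move according to $P_x$ until time $\tau_1$. Those in $S_1$ then
merge into one lineage, located at $X_{\min S_1}(\tau_1)$, and the system starts
afresh with fewer lineages. This is possible by (\ref{null}). Let $\Pi(t)$ be
the resulting partition of $\{1,\ldots,n\}$ at time $t$, and let $Y_b(t)$ be the
location of the block $b$. For $g_1,\ldots,g_n\in C(\K)$, write
$g_b=\prod_{i\in b}g_i$.

\begin{theorem}\label{mp}
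Assume (\ref{levy}) and Condition \ref{pair}. The martingale problem for
${\mathbb A}$ on $\M$ is well posed. Its solution is the limit in distribution of
the processes with generators ${\mathbb A}^\eps$, and for each $t$ and almost
every $x\in\R^{nd}$,
\begin{equation}\label{duality}
E\Big[\prod_{i=1}^n\rho_t(x_i,g_i)\Big]=E\Big[\prod_{b\in\Pi(t)}\rho_0(Y_b(t),g_b)\Big],
\end{equation}
where the lineages start from $x$ and are independent of $\rho_0$.
\end{theorem}

\begin{proof}
The domain is an algebra that contains the constants and separates points, so it
is dense in $C(\M)$. Each ${\mathbb A}^\eps$, and hence ${\mathbb A}$, satisfies
the positive maximum principle. Solutions exist by Theorem \ref{tools}(d). Since
(\ref{duality}) determines the distribution of $\Xi(t)$, the other assertions
will follow from Theorem \ref{tools}(c),(d) once we have proved (\ref{duality})
for an arbitrary solution.

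Let $M_t(x)$ be the left side of (\ref{duality}), and for $S$ with at least two
elements let
\[M_t^S(x)=E\Big[\rho_t(x_{\min S},g_S)\prod_{i\notin S}\rho_t(x_i,g_i)\Big].\]
For smaller $S$, put $M^S_t=M_t$. Take $h=\sum_is_ih_i$ in (\ref{mvgen}), with
$h_i=f_i(x)g_i(\kappa)\geq0$. The expression is entire in $(s_1,\ldots,s_n)$,
and converges as $\eps\to0$ locally uniformly in $s$ and uniformly in $\Xi$. We
may therefore apply $\partial_{s_1}\cdots\partial_{s_n}$ at $s=0$ in the
martingale problem. This extends it to the functions $\prod_i\la h_i,\Xi\ra$,
and multilinearity removes the restriction on signs.

For one event, expand $\prod_i\la h_i,\Xi'\ra$ according to the set $S$ of
factors in which the offspring appear. After averaging over the parent and over
$\Xi=\Xi(t)$, we obtain $\sum_S\int T_Sf\,M_t^S\,dx$, where $f=\prod_if_i(x_i)$
and
\[T_Sf(x)=\prod_{i\notin S}(1-\zeta\one_D(x_i))f_i(x_i)\prod_{i\in S}
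\frac{\zeta\one_D(x_i)}{|D|}\int_Df_i .\]
Integration over the events turns $\sum_ST_Sf-f$ into $Af$ and, if $S$ has at
least two elements, turns $T_Sf$ into $N_Sf$. Using the symmetry of $N_S$, and
brackets for Lebesgue integrals, we arrive at
\begin{equation}\label{moment}
\la f(T),M_T\ra=\la f(0),M_0\ra+\int_0^T\Big(\la(\partial_t+A)f(t),M_t\ra
+\la f(t),J_t\ra\Big)dt,
\end{equation}
where $J_t=\sum_SN_S(M_t^S-M_t)$, so that $|J_t|\leq CV$. We have derived this
for products $f$ that do not depend on $t$. Integration by parts allows a smooth
factor depending on $t$. Approximation in $C^2$ by sums of products with a
common compact support then gives (\ref{moment}) for all smooth $f$ with compact
support in $[0,T]\times\R^{nd}$.

Let $0\leq\varphi\in C_c(\R^{nd})$, and insert the functions $f_j$ of Lemma
\ref{approx} in (\ref{moment}). The last integrand is dominated by
$CVP_{T-t}\varphi$, which is integrable by (\ref{Vbound}) and symmetry. Letting
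$j\to\infty$ and varying $\varphi$, we see that
$M_T=P_TM_0+\int_0^TP_{T-t}J_t\,dt$ almost everywhere. By the compensation
formula, the right side equals
\[\widetilde M_T(x)\equiv E_x\Big[M_0(X(T))+\sum_{\tau_k\leq T}
(M^{S_k}-M)_{T-\tau_k}(X(\tau_k))\Big]\]
for almost every $x$, the sum being absolutely integrable. The system restarted
at $\tau_1$ is again a solution of (\ref{sde}), so Theorem \ref{weak} gives
\[\widetilde M_T(x)=E_x[M_0(X(T));\tau_1>T]
+E_x\big[(M^{S_1}-M+\widetilde M)_{T-\tau_1}(X(\tau_1));\tau_1\leq T\big].\]
By (\ref{null}), the terms $M$ and $\widetilde M$ cancel. Thus, for almost every
$x$,
\[M_T(x)=E_x[M_0(X(T));\tau_1>T]+E_x\big[M^{S_1}_{T-\tau_1}(X(\tau_1));\tau_1\leq T\big].\]
Each $M^S$ appearing here is a moment of order less than $n$, and the right side
of (\ref{duality}) satisfies the same recursion by definition. Induction on $n$,
using (\ref{null}) again, proves (\ref{duality}).
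\end{proof}

\subsection{Types and genealogies}

Fix $\Xi(0)\in\M$, and let $\eta(0)=\sum_i\delta_{(X_i(0),\kappa_i(0),u_i)}$ be
an $\F_0$-measurable Poisson random measure on $\R^d\times\K\times[0,\infty)$
with mean measure $\Xi(0)\times du$. Number its points by a rule that uses only
the locations and the levels $u_i$. The levels stay fixed, and the locations
solve (\ref{sde}). In each event, all particles that take part adopt the type of
the one with the lowest level.

Accordingly, the {\em ancestral line} of particle $i$ at time $t$ follows that
particle backwards until the most recent event in which it took part together
with a lower particle. The line then passes to the lowest participant, and
continues in the same way. The levels are dense in $[0,\infty)$, so we have to
show that this procedure terminates. If it ends at particle $j$, we set
$\kappa_i(t)=\kappa_j(0)$, and we define
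$\eta(t)=\sum_i\delta_{(X_i(t),\kappa_i(t),u_i)}$.

\begin{theorem}\label{lookdown}
Assume (\ref{levy}) and Condition \ref{pair}.
\begin{itemize}
\item[a)] Almost surely, every ancestral line is well defined and changes level
finitely often. The joint distribution of the locations, types and genealogy is
determined by $\Xi(0)$.
\item[b)] For each $t$, the vague limit
$\Xi(t)=\lim_{\lambda\to\infty}\lambda^{-1}\eta(t,\cdot\times[0,\lambda])$
exists almost surely. The process $\Xi$ has the finite dimensional distributions
of the solution in Theorem \ref{mp}, and given $\{\Xi(s):s\leq t\}$, $\eta(t)$
is Poisson with mean measure $\Xi(t)\times du$.
\end{itemize}
\end{theorem}

\begin{proof}
{\em Time reversal.} Fix $t$, and consider the point process of pairs
$(X_i|_{[0,t]},u_i)$. By Theorem \ref{weak}, its $n$th factorial moment measure
is $(\int P_x\,dx)\times du$. By Corollary \ref{npoint}, this measure is
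invariant under time reversal. The number of points with initial location and
level in a bounded set has Poisson moments, so these measures determine the
distribution. The point process is therefore reversible. For the same reason,
$\{(X_i(s),u_i)\}$ is Poisson with Lebesgue mean measure for each $s$.

By the compensation formula, almost surely no ball contains, at the time of its
event, infinitely many particles below a given level. So every event with a
participant has a lowest one. Also, the expected number of events up to time $t$
with $w\leq1$ and $|y|\leq R$ in which two particles of level at most $u$ take
part is at most
\begin{equation}\label{count}
tu^2|D_{0,R}|\int_{w\leq1}\zeta^2\omega_d^2w^{2d}\,d\nu<\infty .
\end{equation}

Almost surely, particles take part in the same event exactly when they jump at
the same time. Ancestral lines can thus be read from the paths and levels. Under
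time reversal an ancestral line becomes a {\em token}, which moves forwards in
time and passes to the lowest participant whenever the particle carrying it
takes part in an event.

{\em Motion of tokens.} Place $n$ tokens on distinct particles. Let $I_a(s)$ be
the carrier of token $a$, let $\tau$ be the first time that two carriers take
part in the same event, and let $\sigma_k$ be the time of the $k$th change of
carrier. In an event at time $s\leq\tau\wedge\sigma_k$ in which some carrier
takes part, let $a$ be the least index of such a token, and exchange the mark
$v_{I_a(s-)}$ with the $v$-mark of the lowest participant. In every event, give
each token the resulting marks of its carrier at time $s-$.

The exchange depends on the past, the event and the $\theta$-marks, but not on
the $v$-marks. It therefore preserves the compensator. By Theorem
\ref{tools}(a), the locations of the tokens solve (\ref{sde}) up to time
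$\tau\wedge\sigma_k$, except that at $\tau$ all participating tokens go to the
new location of the one with least index. A stopped solution can be continued by
the existence part of Theorem \ref{weak}, so its distribution is given by the
uniqueness part.

Take $n=1$. Up to $\sigma_k$, the token follows a L\'evy process whose
distribution does not depend on $k$, and takes part in events with $w>1$ at rate
$\gamma_1$. Before time $t\wedge\lim_k\sigma_k$ it therefore stays in a bounded
set and takes part in finitely many such events. Its level decreases, so by
(\ref{count}) the events with $w\leq1$ also cause only finitely many changes of
carrier. Hence $\sigma_k\to\infty$. For general $n$ it follows, on restarting at
each merger, that given $\F_0$ the tokens are a system of coalescing lineages.

Reversing time proves the first assertion of (a) for all rational $t$. By
(\ref{count}), each particle takes part together with lower particles only
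finitely often in a bounded time interval. So its ancestral line from any time
is part of its line from a slightly later rational time. The second assertion of
(a) now follows from Theorem \ref{weak}.

{\em The Cox measure.} Given the paths and levels, the initial types are
independent with distributions $\rho_0(X_i(0),\cdot)$. Summing over distinct
indices and reversing time, we obtain, for continuous $f$ with compact support,
\[E\Big[\sum_{i_1,\ldots,i_n}f\big((X_{i_a}(t),u_{i_a})_{a\leq n}\big)
\prod_{a=1}^ng_a(\kappa_{i_a}(t))\Big]
=\int f(x,u)\,E_x\Big[\prod_{b\in\Pi(t)}\rho_0(Y_b(t),g_b)\Big]dx\,du .\]
Let ${\sf Q}_t$ be the transition function of the solution in Theorem \ref{mp},
and let ${\sf L}(\Xi,\cdot)$ be the Poisson distribution with mean measure
$\Xi\times du$. By (\ref{duality}), $\eta(t)$ has the factorial moment measures
of ${\sf Q}_t{\sf L}(\Xi(0),\cdot)$, and as before these determine its
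distribution.

By Theorem \ref{weak} and part (a), the conditional distribution of $\eta(s+t)$
given $\F_s$ is ${\sf P}_t(\eta(s),\cdot)$. Here ${\sf P}_t$ moves the particles
by (\ref{sde}) and assigns types along ancestral lines, with an arbitrary fixed
type for any line that is not well defined. We have shown that
${\sf L}{\sf P}_t={\sf Q}_t{\sf L}$. Under ${\sf L}(\Xi,\cdot)$, the limit in
(b) equals $\Xi$, by the law of large numbers. As in \cite{RP81}, induction on
$m$ gives
\[E\Big[G(\eta(t_m))\prod_{j=1}^mF_j(\Xi(t_j))\Big]
={\sf Q}_{t_1}\big(F_1{\sf Q}_{t_2-t_1}(F_2\cdots{\sf Q}_{t_m-t_{m-1}}(F_m{\sf L}G))\big)(\Xi(0))\]
for $t_1<\cdots<t_m$ and bounded measurable $F_j$ and $G$. This proves (b).
\end{proof}

\section{Strong solutions}\label{sectstrong}

We return to the equation for one particle, with a fixed initial location. A
solution is {\em strong} if it is almost surely a function of $\xi_1$. {\em
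Strong uniqueness} holds if any two solutions on the same filtered space, with
the same $\xi_1$ and the same initial location, coincide. Only the events with
$\theta_1=1$ affect the particle, and we assume that their radii have intensity
\begin{equation}\label{stable}
\int_{\zeta\in(0,1]}\zeta\,\nu(d\zeta,dw)=w^{-d-1-\alpha}dw,\qquad0<\alpha<2 .
\end{equation}
Then (\ref{levy}) holds, and the particle is an isotropic $\alpha$-stable
process.

\subsection{The critical index}

Let $v$ be uniform on $D_{0,1}$. Two solutions with the same noise merge if they
are both in the ball of such an event, and if only one is in the ball, then only
that one moves. On even functions with $f(0)=0$, their difference therefore has
generator $Lf=\int_0^\infty L_wf\,w^{-d-1-\alpha}dw$, where
\begin{equation}\label{Lw}
L_wf(x)=2\int_{D_{x,w}\setminus D_{0,w}}\big(E[f(y+wv)]-f(x)\big)dy
-|D_{x,w}\cap D_{0,w}|f(x).
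\end{equation}
For each $w$, the jump measure of the difference has mean zero and mass at most
$2\omega_dw^d$, and the jumps have length at most $2w$. Moreover
$|D_{x,w}\setminus D_{0,w}|\leq Cw^{d-1}|x|$. For $f_p(x)=|x|^p$ we obtain
\begin{equation}\label{Lbound}
|L_wf_p(x)|\leq\begin{cases}Cw^{d+2}|x|^{p-2},&w\leq|x|/4,\\
C(w^{d-1+p}|x|+w^d|x|^p),&w>|x|/4.\end{cases}
\end{equation}
Let $e$ be a unit vector. It follows that $\Psi(\alpha,p)=Lf_p(e)$ is finite and
continuous for $0<\alpha<2$ and $0<p<2\wedge(1+\alpha)$. By scaling,
\[Lf_p(x)=\Psi(\alpha,p)|x|^{p-\alpha}\quad(x\neq0),\qquad Lf_p(0)=0 .\]
Since $L_wf_\alpha(x)=w^{d+\alpha}L_1f_\alpha(x/w)$, we also have
\begin{equation}\label{mellin}
\int_\eps^\infty L_wf_\alpha(x)\,w^{-d-1-\alpha}dw=\int_0^{|x|/\eps}L_1f_\alpha(re)\frac{dr}r,
\qquad\Psi(\alpha,\alpha)=\int_0^\infty L_1f_\alpha(re)\frac{dr}r .
\end{equation}
For $0<\alpha<1$, put $m_y(p)=E[|y+v|^p]$ and
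\[\Phi_d(\alpha)=2\int_{|y|>1}\big(m_y(\alpha)m_y(-d)-m_y(\alpha-d)\big)dy
-\int_{|y|<1}m_y(\alpha-d)\,dy .\]

\begin{lemma}\label{index}
For $d\geq2$, the function $\Phi_d$ has a unique zero $\alpha_d$ in $(0,1)$. Set
$\alpha_1=1$. For every $d\geq1$, $\Psi(\alpha,\alpha)>0$ if and only if
$\alpha>\alpha_d$.
\end{lemma}

\begin{proof}
Suppose first that $\alpha>1$, or that $\alpha=1$ and $d\geq2$. Then $f_\alpha$
is convex, and the jumps have mean zero, so $L_wf_\alpha\geq0$. For $w<1/2$ the
jumps from $e$ are rotationally symmetric, and $f_\alpha$ is strictly
subharmonic, so $L_wf_\alpha(e)>0$. Hence $\Psi(\alpha,\alpha)>0$. If $d=1$ and
$\alpha\leq1$, no jump takes the difference out of $[0,\infty)$, where
$f_\alpha$ is concave, so $\Psi(\alpha,\alpha)\leq0$.

There remains the case $d\geq2$, $\alpha<1$. By (\ref{mellin}),
\[\Psi(\alpha,\alpha)=\frac1{d\omega_d}\int_{\R^d}L_1f_\alpha(x)|x|^{-d}dx
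=\frac1d\,\Phi_d(\alpha).\]
For the second equality we have inserted (\ref{Lw}) and integrated first over
$x\in D_{y,1}$. This is allowed because the integrand in (\ref{Lw}) is
$O((1+|x|)^{\alpha-1})$ and its domain has measure $O(|x|\wedge1)$.

We show that $\Phi_d$ is strictly increasing. Let $|y|>1$, and let
$l=m_y'/m_y$. Since $m_y$ is log-convex, $l$ is increasing. Since $\log|x|$ is
subharmonic, $l(0)=E[\log|y+v|]\geq\log|y|>0$. The first integrand in $\Phi_d$,
which we call $F_y(\alpha)$, is nonnegative, because it is minus the covariance
of an increasing and a decreasing function of $|y+v|$. Therefore
\[F_y'(\alpha)=l(\alpha)m_y(\alpha)m_y(-d)-l(\alpha-d)m_y(\alpha-d)
\geq l(\alpha)F_y(\alpha)\geq0 .\]
Next, $o(r)=|D_{re,1}\cap D_{0,1}|$ decreases to zero on $[0,2]$, and
\[\int_{|y|<1}m_y(\alpha-d)\,dy=d\int_0^2r^{\alpha-1}o(r)\,dr
=d\int_0^2\frac{r^\alpha}{\alpha}\,|o'(r)|\,dr .\]
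Because $\log2<1/\alpha$, this is strictly decreasing in $\alpha$. It tends to
infinity as $\alpha\downarrow0$. Thus $\Phi_d$ increases strictly from $-\infty$
to $d\,\Psi(1,1)>0$.
\end{proof}

\subsection{Uniqueness and nonuniqueness}

\begin{theorem}\label{strong}
Let $d\geq1$ and assume (\ref{stable}).
\begin{itemize}
\item[a)] If $\alpha\leq\alpha_d$, strong uniqueness holds and every solution is
strong.
\item[b)] If $\alpha>\alpha_d$, strong uniqueness fails and no solution is
strong.
\end{itemize}
\end{theorem}

\begin{proof}
Two particles added with the same noise $\xi_1$ are solutions on a common
filtered space. Together with Lemma \ref{single}, this shows that strong
uniqueness and the existence of a strong solution are both equivalent to
$K_x(\xi_1,\cdot)$ being almost surely a point mass. So it is enough to consider
strong uniqueness.

(a) Let $Z$ be the difference of two solutions, so that $Z(0)=0$, and let
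$\tau=\inf\{t:|Z(t)|\geq1\}$. Take $\alpha<p<2\wedge(1+\alpha)$, and let
$f(x)=(\delta^2+|x|^2)^{p/2}-\delta^p$, so that $0\leq f\leq f_p$. Uniformly in
$\delta$, the function $f$ is H\"older continuous of order $p$ if $p\leq1$, and
its gradient is H\"older continuous of order $p-1$ if $p>1$. In either case
$|L_wf|\leq Cw^{d+p}$. For $|x|\leq1<w$, the terms of (\ref{Lw}) are bounded in
absolute value by $C(w^{d-1+p}+w^d)$. These bounds are integrable against
$w^{-d-1-\alpha}dw$ on $(0,1]$ and $(1,\infty)$ respectively. We may therefore
apply Dynkin's formula to $f$ and let $\delta\to0$, which gives
\[E[|Z(t\wedge\tau)|^p]\leq\Psi(\alpha,p)\,E\int_0^{t\wedge\tau}|Z(s)|^{p-\alpha}ds
\leq t\,\Psi(\alpha,p)^+ .\]
As $p\downarrow\alpha$, the right side tends to $t\Psi(\alpha,\alpha)^+=0$. By
Fatou's lemma, $Z(t\wedge\tau)=0$ almost surely for each $t$, and hence $Z=0$.

(b) Now $c=\Psi(\alpha,\alpha)>0$. Since $d\geq2$ or $\alpha>1$, the function
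$f_\alpha$ is strictly subharmonic. So
$B(x)=E[f_\alpha(x+v)]-f_\alpha(x)$ is continuous and strictly positive on
$\R^d$. The function $x\mapsto\int_0^{|x|}L_1f_\alpha(re)r^{-1}dr$ is bounded
and tends to $c$ at infinity. We can therefore choose $b<\infty$ such that
\begin{equation}\label{lyapunov}
\int_0^{|x|}L_1f_\alpha(re)\frac{dr}r+bB(x)\geq\frac c2\qquad\mbox{for all }x\in\R^d .
\end{equation}

For $\eps\leq1$, start two particles at the origin and move both by the events
of $\xi_1$ with $w>\eps$. In addition, let the first make independent jumps
distributed as $\eps v$, at rate $b\eps^{-\alpha}$. Let $Z^\eps$ be their
difference and $\tau_\eps=\inf\{t:|Z^\eps(t)|\geq1\}$. By (\ref{mellin}), the
generator of $Z^\eps$ applied to $f_\alpha$ at $x$ is the left side of
(\ref{lyapunov}) at $x/\eps$. Hence
\[\frac c2\,E[t\wedge\tau_\eps]\leq E[|Z^\eps(t\wedge\tau_\eps)|^\alpha].\]
Let $R\geq5$. A jump from the unit ball to the complement of $D_{0,R}$ requires
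an event of radius at least $(R-1)/2$ that covers just one of the particles. So
the right side is at most
\[R^\alpha+E[t\wedge\tau_\eps]\int_{(R-1)/2}^\infty Cw^{d-1}(1+2w)^\alpha w^{-d-1-\alpha}dw
\leq R^\alpha+\frac{C'}R\,E[t\wedge\tau_\eps].\]
Choosing $R$ with $C'/R\leq c/4$, we find that $E[\tau_\eps]\leq4R^\alpha/c$.
With $T=8R^\alpha/c$ it follows that
\begin{equation}\label{separate}
P\Big\{\sup_{t\leq T}|Z^\eps(t)|\geq1\Big\}\geq\frac12\qquad\mbox{for all }\eps\leq1 .
\end{equation}

The additional jumps have mean zero and variance $O(\eps^{2-\alpha})$ per unit
time. As in \S\ref{notation}, for $f\in C_c^\infty(\R^{2d})$ the generators of
the pairs converge uniformly to the continuous function
\[\lim_{\eps\to0}\int_{w>\eps}\big(f(x+H_1(x,z),x'+H_1(x',z))-f(x,x')\big)\mu(dz),\]
and compact containment holds as in Corollary \ref{npoint}. By Theorem
\ref{tools}(c), a subsequence converges to a solution of the martingale problem
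for this operator. By Theorem \ref{tools}(b), the limit can be realized as two
solutions $X$ and $X'$ of the one-particle equation with the same noise, both
started from the origin. Each is a L\'evy process, so $T$ is not a fixed time of
discontinuity. By (\ref{separate}),
$P\{\sup_{t\leq T}|X(t)-X'(t)|\geq1\}\geq1/2$.
\end{proof}

\begin{remark}
For $d=1$, the assumptions of \cite{EK19} and of \cite[\S3]{ZX17} amount to
$\alpha<1$, and our results agree with theirs. However, \S2 of the arXiv version
of \cite{ZX17} also asserts that weak uniqueness implies strong uniqueness for
every one-dimensional pure jump equation with order preserving jumps. The case
$d=1$, $\alpha>1$ of Theorem \ref{strong} shows that this assertion needs a
further hypothesis. Its proof lets $a\downarrow0$ inside the sums over jumps
across the level $a$ in Tanaka's formula. That step is justified for paths of
finite variation, which covers the application made there, but not in general.
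\end{remark}

\appendix
\section{Appendix}

\subsection{Martingale problems and stochastic equations}

We use the following known results. In (c)--(e), $E$ is a locally compact
separable metric space, and $A$ is a linear operator on $C_0(E)$ which satisfies
the positive maximum principle and whose domain is a dense algebra.

\begin{theorem}\label{tools}\
\begin{itemize}
\item[a)] {\rm\cite[Theorem II.4.8]{JS03}} An adapted point measure with at most
one point at each time and with deterministic compensator $ds\,\mu(dz)$ is
Poisson with respect to the given filtration.
\item[b)] {\rm\cite[Theorem 2.3]{Kur11}} Let $H$ be measurable, bounded for $z$
in a set $U$, and such that $\int_U|H(x,z)|^2\mu(dz)+\int_{U^c}(1\wedge|H(x,z)|)\mu(dz)$
is bounded in $x\in\R^m$. Every c\`adl\`ag solution of the martingale problem
for
\[f\mapsto\int\big(f(x+H(x,z))-f(x)-\one_U(z)H(x,z)\cdot\nabla f(x)\big)\mu(dz)\]
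on $C_c^2(\R^m)$, or equivalently on $C_c^\infty(\R^m)$, is a weak solution of
the Poisson driven equation with jump function $H$, compensated on $U$.
\item[c)] {\rm\cite[Lemma 4.5.1, Remark 4.5.2]{EK86}} Let $X^\eps$ solve the
martingale problems for $A^\eps$ with a common initial distribution, where
$A^\eps f\to Af$ uniformly for each $f$ in the domain. If compact containment
holds, then $\{X^\eps\}$ is relatively compact in $D_E[0,\infty)$ and its limit
points solve the martingale problem for $A$.
\item[d)] {\rm\cite[Theorems 4.5.4, 4.4.2]{EK86}} If $E$ is compact and $A1=0$,
there is a c\`adl\`ag solution for every initial distribution. If the initial
distribution always determines the one-dimensional distributions, then the
solution is unique and Markov.
\item[e)] {\rm\cite[Proposition 4.9.19]{EK86}} If the martingale problem is well
posed, then the forward equation $m_t(f)=m_0(f)+\int_0^tm_s(Af)\,ds$ has only one
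probability-measure-valued solution for each $m_0$.
\end{itemize}
\end{theorem}

\subsection{Approximation by smooth subsolutions}

Here $A$ and $P_t$ are as in Corollary \ref{npoint}.

\begin{lemma}\label{approx}
Let $T>0$ and $0\leq\varphi\in C_c(\R^{nd})$. There are smooth functions $f_j$
with compact support in $[0,T]\times\R^{nd}$ such that
$0\leq f_j(t)\leq P_{T-t}\varphi$ and
\[\sup_{t\leq T}\|f_j(t)-P_{T-t}\varphi\|_{L^1}
+\int_0^T\|(\partial_t+A)f_j(t)\|_{L^1}\,dt\to0 .\]
\end{lemma}

\begin{proof}
Let $\widehat E$ be the one-point compactification of $\R^{nd}$. Let
${\mathcal T}$ be the space of smooth functions on $[0,T]\times\R^{nd}$ that do
not depend on $x$ outside a compact set. For $f\in{\mathcal T}$, both $f$ and
$(\partial_t+A)f$ extend continuously to $[0,T]\times\widehat E$, with
$Af(t,\infty)=0$. Fix a probability measure $\pi$ on $\R^{nd}$ with a positive
density. On $C([0,T]\times\widehat E)\times C(\widehat E)$, define
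\[p(a,b)=\inf\{\pi(f(0)):f\in{\mathcal T},\ -(\partial_t+A)f\geq a,\ f(T)\geq b\}.\]
This functional is sublinear. Functions of $t$ alone give
$p(a,b)\leq T\|a\|+\|b\|$, and Dynkin's formula gives
$p(a,b)\geq-T\|a\|-\|b\|$. By the Hahn-Banach theorem there is a linear
functional $\Lambda\leq p$ with $\Lambda(0,-\varphi)=p(0,-\varphi)$. Since
$p\leq0$ on nonpositive pairs, $\Lambda$ is given by two nonnegative measures
$\Lambda_1$ and $\Lambda_2$. Evaluating it at
$\pm(-(\partial_t+A)f,f(T))$ shows that
\[\Lambda_2(f(T))-\pi(f(0))=\Lambda_1((\partial_t+A)f),\qquad f\in{\mathcal T}.\]

Taking $f$ to depend only on $t$, we see that $\Lambda_1=dt\,m_t(dx)$ for
probability measures $m_t$ on $\widehat E$. Taking products, we see that $m_t$
has a weakly continuous version which solves the forward equation, with
$m_0=\pi$ and $m_T=\Lambda_2$. If $f\in C_c^\infty$ equals one near the origin,
then $\|A(f(\cdot/R))\|\to0$ as $R\to\infty$, by (\ref{Abound}). So no $m_t$
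charges $\infty$. Continuing $m$ beyond $T$ by the semigroup and applying
Theorem \ref{tools}(e), we obtain $\Lambda_2=\pi P_T$. Therefore
\begin{equation}\label{sup}
\pi(P_T\varphi)=-p(0,-\varphi)
=\sup\{\pi(f(0)):f\in{\mathcal T},\ (\partial_t+A)f\geq0,\ f(T)\leq\varphi\}.
\end{equation}

Let $f$ be admissible in (\ref{sup}). Then $f(t,\infty)\leq f(T,\infty)\leq0$.
Let $\chi$ be smooth, convex and nondecreasing, with
$(r-\delta)^+\leq\chi(r)\leq r^+$. Then $\chi(f)$ is nonnegative and has compact
support, $\chi(f(T))\leq\varphi$, and by convexity
\[(\partial_t+A)\chi(f)\geq\chi'(f)(\partial_t+A)f\geq0 .\]
As $\delta$ is arbitrary, (\ref{sup}) has a maximizing sequence $f_j$ of
nonnegative functions with compact support.

Dynkin's formula gives $f_j(t)\leq P_{T-t}\varphi$. Along a subsequence,
$f_j(0)\to P_T\varphi$ almost everywhere, and so
$\int f_j(0)\,dx\to\int P_T\varphi\,dx=\int\varphi\,dx$. Since
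$\int Af_j\,dx=0$,
\[\int f_j(0)\,dx+\int_0^t\|(\partial_s+A)f_j(s)\|_{L^1}\,ds=\int f_j(t)\,dx
\leq\int P_{T-t}\varphi\,dx=\int\varphi\,dx .\]
Both limits in the statement follow.
\end{proof}

\end{document}
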